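\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\X}{\mathscr X}
\newcommand{\Le}{\mathscr L}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathrm C}
\newcommand{\LL}{\mathrm L}
\newcommand{\WW}{\mathrm W}
\newcommand{\loc}{\mathrm{loc}}
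\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Sharp partial regularity for $\A$-quasiconvex integrals]{Sharp partial regularity for $\A$-quasiconvex integrals of linear growth and the necessity of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the homogeneous constant coefficient operators $\A$ for which local minimizers of strongly $\A$-quasiconvex integrals of linear growth,
\[
\int_\Omega f(x,v),\qquad v\in\M(\Omega),\quad \A v=0,
\]
are partially continuous: they are exactly the operators of constant rank. For these operators we prove partial $\CC^{0,\alpha}$-regularity with the optimal exponent, in the whole range $0<\alpha<1$, and partial continuity under a sharp Dini condition. The continuity in $x$ needs to be quantified only for bounded values of $v$. For large values a qualitative semicontinuity condition suffices, and a smooth counterexample shows that this condition cannot be dropped.
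\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and bounded, and let $\A$ be a homogeneous differential operator with constant coefficients, acting on fields with values in a finite dimensional inner product space $V$. This paper concerns the linear growth functionals
\begin{equation}\label{eq:energy}
\En(v,\Omega)=\int_\Omega f(x,v),\qquad v\in\M(\Omega,V),\quad\A v=0.
\end{equation}
An $\A$-free measure $v$ is called a \emph{local minimizer} if
\begin{equation}\label{eq:min}
\En(v,\Omega)\le\En(v+\varphi,\Omega)\quad\text{for all $\A$-free measures $\varphi$ compactly supported in $\Omega$.}
\end{equation}
The regularity of such minimizers was studied by Irving, Li and Rai\c t\u a \cite{ILR26}. Their main theorem asserts partial $\CC^{0,\alpha}$-regularity for $\alpha<\frac12$, when $\A$ has constant rank and $\partial_zf$ is Lipschitz in $x$ uniformly in $z$. We find the optimal exponent and the exact class of operators.

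\begin{bigthm}\label{thm:A}
Suppose that $\A$ has constant rank and that $f$ satisfies \ref{A1}--\ref{A4} below. Then for every local minimizer $v$ there is an open set $\Omega'\subset\Omega$ with $\Le^n(\Omega\setminus\Omega')=0$ such that:
\begin{enumerate}
\item $v$ is a continuous function in $\Omega'$.
\item If \ref{A4} holds with $\mu(r)=c_{\mathcal K}r^\alpha$, where $0<\alpha<1$, then $v\in\CC^{0,\alpha}_\loc(\Omega')$. In particular, this is so for every $\alpha<1$ if $f$ is autonomous or $\partial_zf$ is locally Lipschitz.
\item If $f\in\CC^\infty(\Omega\times V)$, then $v\in\CC^\infty(\Omega')$.
\end{enumerate}
\end{bigthm}

\begin{bigthm}\label{thm:B}
Suppose that $\A$ does not have constant rank. Let $f=f(z)$ be any integrand satisfying \ref{A1}--\ref{A3} for which some constant field $z_0$ is a local minimizer. Then for every $\eps>0$ there is a local minimizer $v$ with $\|v-z_0\|_{\LL^\infty(\Omega)}<\eps$ that is not continuous on any ball in $\Omega$.
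\end{bigthm}

Both theorems apply to $E(z)=\sqrt{1+|z|^2}-1$, with $z_0=0$. For this integrand, therefore, either all local minimizers are smooth off a closed null set, or some local minimizer is nowhere continuous. The first alternative holds if and only if $\A$ has constant rank.

Let us make the terminology precise. \emph{Constant rank} means that the symbol satisfies
\begin{equation}\tag{CR}\label{CR}
\rank\A(\xi)\text{ does not depend on }\xi\in\R^n\setminus\{0\}.
\end{equation}
We write $\Lambda=\bigcup_{\xi\ne0}\ker\A(\xi)$ for the wave cone and $V_0=\spann\Lambda$. For a finite measure with Lebesgue decomposition $v=v^a\Le^n+v^s$ and a Borel set $S\subset\Omega$, the energy is defined as in \cite{ILR26}:
\[
\En(v,S)=\int_Sf(x,v^a)\dd x+\int_Sf^\infty\Big(x,\frac{\mathrm dv^s}{\mathrm d|v^s|}\Big)\dd|v^s|,\qquad
f^\infty(x,z)=\limsup_{\substack{x'\to x,\,z'\to z\\t\to\infty}}\frac{f(x',tz')}t.
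\]
With the notation $f_a(x,z)=f(x,a+z)-f(x,a)-\partial_zf(x,a)\cdot z$, our hypotheses are the following.
\begin{enumerate}[label={\rm(\textbf{A\arabic*})},leftmargin=3\parindent,itemsep=.3em]
\item\label{A1} $f$, $\partial_zf$ and $\partial_z^2f$ are continuous on $\Omega\times V$, and $|f(x,z)|\le L(1+|z|)$.
\item\label{A2} (Strong $\A$-quasiconvexity.) For a.e.\ $x_0\in\Omega$ and every $z_0\in V$ there is $\ell=\ell(x_0,z_0)>0$ such that
\[
\int_{\R^n}f_{z_0}(x_0,\varphi(y))\dd y\ge\ell\int_{\R^n}E(\varphi)\dd y\quad\text{for all $\A$-free }\varphi\in\CC_c^\infty(\R^n,V).
\]
\item\label{A3} (Semicontinuity at infinity.) For a.e.\ $x_0\in\Omega$, every $z_0\in V$ and every $\eps>0$, all pairs $(x,a)$ close enough to $(x_0,z_0)$ satisfy
\[
f(x,a+z)\ge f(x_0,z_0+z)-\eps(1+|z|)\quad\text{for all }z\in V_0.
\]
\item\label{A4} (Local Dini continuity.) For each compact $\mathcal K\subset\Omega\times V$ there is a nondecreasing $\mu$ with $\int_0^1\mu(r)\frac{\mathrm dr}r<\infty$ such that
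\[
|\partial_zf(x,z)-\partial_zf(y,z)|\le\mu(|x-y|)\quad\text{for }(x,z),(y,z)\in\mathcal K.
\]
\end{enumerate}
In \cite{ILR26} it is assumed that \ref{A1} holds, that $f^\infty$ is continuous in $x$, and that
\begin{equation}\label{eq:ILR}
\begin{gathered}
f(x,\cdot)-\ell E\text{ is $\A$-quasiconvex in the sense of \cite{FM99}, for some $\ell>0$ and a.e.\ }x,\\
|\partial_zf(x,z)-\partial_zf(y,z)|\le L|x-y|\quad\text{for all }x,y\in\Omega,\ z\in V.
\end{gathered}
\end{equation}
These assumptions imply ours under the customary \emph{spanning condition} $V_0=V$. They also imply ours for arbitrary $V_0$ if $\partial_zf$ grows at most linearly (Lemma~\ref{lem:compare}).

The next two results show that Theorem~\ref{thm:A} is sharp. The first concerns the H\"older exponent and the Dini condition.

\begin{bigthm}\label{thm:C}
Let $\A$ satisfy \eqref{CR}, and suppose that $\ker\A(\xi)$ is not the same space for all $\xi\neq0$. Let $\mu$ be continuous, concave and increasing, with $\mu(0)=0$. In each of the following cases there is an integrand $f(x,z)=f_0(z)-b(x)\cdot z$ satisfying \ref{A1}--\ref{A3}, with $f_0$ smooth and convex and $|b(x)-b(y)|\le\mu(|x-y|)$, which has a bounded local minimizer that on every ball in $\Omega$ fails to be
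\begin{enumerate}
\item continuous, if $\int_0^1\mu(r)\frac{\mathrm dr}r=\infty$;
\item Lipschitz, if $\mu(r)=r$;
\item of class $\CC^{0,\beta}$ for any $\beta>\alpha$, if $\mu(r)=r^\alpha$ with $0<\alpha<1$.
\end{enumerate}
\end{bigthm}

The second concerns \ref{A3}. This hypothesis is not needed if $\partial_z^2f$ is positive definite (Remark~\ref{rem:convex}), but for quasiconvex integrands no amount of smoothness can replace it.

\begin{bigthm}\label{thm:D}
Let $\Omega=(0,1)^2$ and $\eps>0$. In each of the following settings there is a $\CC^\infty$ integrand $f$ of linear growth with a local minimizer in $\LL^1(\Omega,V)$ that is essentially unbounded near every point of a set of measure greater than $1-\eps$:
\begin{enumerate}
\item $V=\R^{2\times2}$, $\A=\curl$, and $f(x,\cdot)-E$ is quasiconvex for every $x$;
\item $V=\R^{2\times2}\times\mathbb C$, $\A(v,w)=(\curl v,\bar\partial w)$, the integrand $f$ is autonomous, and $f-\frac1{10}E$ is $\A$-quasiconvex.
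\end{enumerate}
\end{bigthm}

Theorems~\ref{thm:A} and~\ref{thm:B} also hold for functionals $\int f(x,\B u)$ defined on potentials; see Theorem~\ref{thm:pot}.

The proof of Theorem~\ref{thm:A} follows the classical pattern of a Caccioppoli inequality and a blow-up \cite{Eva86,AF87}. As in \cite{LR24,ILR26}, we split $v$ into a smooth field and a part $\B u$, where $\B$ is a potential operator for $\A$. The new point is that the splitting is made afresh at every scale $r$, by means of a compactly supported parametrix:
\begin{equation}\label{eq:intro}
v-z=\rho_r*(v-z)+\B\big(r^kK_r*(v-z)\big),\qquad z\in V.
\end{equation}
This has two advantages.
\begin{enumerate}
\item The lower order derivatives of the potential are convolutions of $v-z$ with integrable kernels. Jensen's inequality then takes the place of the modular Poincar\'e--Sobolev inequality of \cite{ILR26} and of the solvability theory behind it.
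\item We can expand the integrand around the smooth field $z+\rho_r*(v-z)$, keeping the variable $x$ unfrozen. All errors then enter the Caccioppoli inequality quadratically, which gives the optimal exponent.
\end{enumerate}

\subsection*{Further technical remarks}
Two points in the statement of \cite[Theorem~A]{ILR26} need to be amended, and they explain the form of our hypotheses.

First, minimality is defined there with smooth $\varphi$ only, although the proof of \cite[Proposition~4.2]{ILR26} compares with measures, as in \eqref{eq:min} and in \cite{GK19}. For $v\in\LL^1$ the two notions agree (Lemma~\ref{lem:moll}). For measures the weaker one gives no regularity. Indeed, if $f=E$, every singular $\A$-free measure is minimal under smooth variations, including the gradient of a pure jump function with a dense jump set.

Second, that theorem is stated without the spanning condition. The example in Theorem~\ref{thm:D}(b) meets all of its hypotheses, so an additional assumption, such as $V_0=V$ or the weaker \ref{A3}, is needed. The step affected is the proof of \cite[Proposition~5.5]{ILR26}, where a bound for $\partial_zf$ along $V_0$ is applied to increments that need not lie in $V_0$. We do not know for exactly which non-spanning operators \ref{A1} and \eqref{eq:ILR} suffice on their own, and we do not address the size of the singular set.

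Partial regularity at linear growth goes back to Anzellotti and Giaquinta \cite{AG88} for convex integrands, and to Gmeineder and Kristensen \cite{GK19} for quasiconvex ones; elliptic potentials are treated in \cite{Fra23}. Under \eqref{eq:ILR}, all exponents $\alpha<1$ are already reached in \cite{ILR26} in the potential setting, and in the $\A$-free setting if $\partial_z^2f$ is bounded. It is also remarked there that H\"older dependence on $x$ can be allowed. Dini conditions in partial regularity appear, for instance, in \cite{DG02,Li22}. Hypothesis \ref{A3} is modelled on a condition from lower semicontinuity theory \cite{FL01}. We use it only to obtain a G\aa rding inequality, of a kind familiar from work on strong local minimizers \cite{CC17,KV21}.

As for necessity, Conti and Gmeineder \cite{CG22} showed that partial regularity of the \emph{potential} $u$ requires $\B$ to be elliptic, and Guerra and Rai\c t\u a \cite{GR20} showed that constant rank is necessary for linear $\LL^p$-estimates. The algebraic fact behind Theorem~\ref{thm:B} is that compactly supported $\A$-free fields miss part of $\ker\A(\xi)$ at frequencies where the rank drops. It is due to H\"ark\"onen, Nicklasson and Rai\c t\u a \cite{HNR24}, and we include a direct proof of what we need.

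\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains the preliminaries, and Section~\ref{sec:rep} the representation \eqref{eq:intro}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:reg}. Theorem~\ref{thm:B} and the potential setting are the subject of Section~\ref{sec:nec}. The examples of Theorems~\ref{thm:C} and~\ref{thm:D} are constructed in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Integrable functions are identified with absolutely continuous measures, and a measure is called continuous on an open set if it has a continuous density there. We write $(v)_{x,r}=v(B_r(x))/|B_r|$, and $G_r=r^{-n}G(\cdot/r)$ for a kernel $G$. For a measure $w$ we put $\int_SE(w)=\int_SE(w^a)\dd x+|w^s|(S)$. The constant $c$ may vary from one occurrence to the next.

\subsection{Differential operators}
Operators are identified with their symbols through $\partial\leftrightarrow\xi$, and $h\geq 1$ is the order of $\A$. A \emph{variation} is a compactly supported $\A$-free measure. The Fourier transform of a variation at $\xi\ne0$ lies in the complexification of $\ker\A(\xi)$, so variations take values in $V_0$.

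By a theorem of Rai\c t\u a \cite{Rai19}, under \eqref{CR} there is a homogeneous operator $\B$ of some order $k\ge1$, from a space $U$ to $V$, with
\begin{equation}\label{eq:exact}
\im\B(\xi)=\ker\A(\xi)\quad\text{for all }\xi\ne0.
\end{equation}
We fix such a $\B$ whenever \eqref{CR} holds.

\begin{lemma}\label{lem:linear}
Assume \eqref{CR}, and let $A(x)\colon V\to V$ be symmetric with $A(x)e\cdot e\ge\lambda|e|^2$ for $e\in\Lambda$ and $x\in B_1$, where $\lambda>0$.
\begin{enumerate}
\item If $A$ is constant and $w\in\M(B_1,V)$ solves $\A w=0$ and $\B^*(Aw)=0$, then $w$ is smooth and $\|w\|_{\CC^1(B_{1/2})}\le c|w|(B_1)$.
\item If $A,w,g\in\CC^{0,\beta}(\overline B_1)$ with $0<\beta<1$, and $\A w=0$ and $\B^*(Aw-g)=0$, then
\[
\|w\|_{\CC^{0,\beta}(B_{1/2})}\le c\big(\|w\|_{\LL^\infty(B_1)}+\|g\|_{\CC^{0,\beta}(B_1)}\big).
\]
\end{enumerate}
The constants depend on $A$ only through $\lambda$ and a bound for its (H\"older) norm.
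\end{lemma}

\begin{proof}
(a) If $\xi\ne0$, $\A(\xi)e=0$ and $\B(\xi)^TAe=0$, then $Ae\cdot e=0$ by \eqref{eq:exact}, and so $e=0$. Hence $|\xi|^{2k}\A(\xi)^T\A(\xi)+|\xi|^{2h}A\B(\xi)\B(\xi)^TA$ is positive definite. It is the symbol of a strongly elliptic constant coefficient system solved by $w$, and the claim is the interior estimate for that system.

(b) First let $A$ be constant. For $\zeta\in V$ let $m(\xi)\zeta$ be the unique $e\in\ker\A(\xi)$ with $Ae-\zeta\perp\ker\A(\xi)$. The symbol $m$ is $0$-homogeneous and smooth off the origin, so its multiplier operator $T$ is bounded from $\CC_c^{0,\beta}$ to $\CC^{0,\beta}_\loc$ \cite[Theorem~7.9.6]{Hor03}. If $\eta$ is a cut-off function, then $w-T(\eta g)$ solves the system in (a) where $\eta=1$, and the estimate follows. For variable $A$, freezing the coefficients in a ball $B_r(x)\subset B_1$ and rescaling gives
\[
r^\beta[w]_{\beta,B_{r/2}(x)}\le cr^\beta\cdot r^\beta[w]_{\beta,B_r(x)}+c\big(\|w\|_{\LL^\infty(B_1)}+\|g\|_{\CC^{0,\beta}(B_1)}\big).
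\]
For small radii the first term on the right is absorbed by the usual covering argument \cite[Section~2.8]{Sim96}.
\end{proof}

\subsection{Integrands of linear growth}
We will use, often without comment, that
\[
\tfrac13\min\{|z|,|z|^2\}\le E(z)\le\min\{|z|,|z|^2\},\qquad E(z+y)\le2E(z)+2E(y),
\]
and that $E(tz)\le t^2E(z)$ for $t\ge1$. For a measure $w$ on $B=B_r(x)$ and $z\in V$, Jensen's inequality gives
\begin{equation}\label{eq:E}
\fint_BE(w-(w)_{x,r})\le4\fint_BE(w-z),\qquad
\fint_B|w|\le\Big(3\fint_BE(w)\Big)^{\frac12}\ \text{ if }\fint_BE(w)\le1.
\end{equation}

\begin{lemma}\label{lem:moll}
Assume \ref{A1}. Let $g\in\LL^1(\Omega,V)$, let $\varphi$ be a measure compactly supported in $\Omega$, and let $\varphi_\eps$ be its mollifications. Then $\limsup_{\eps\to0}\En(g+\varphi_\eps,\Omega)\le\En(g+\varphi,\Omega)$. In particular, an $\A$-free field in $\LL^1$ that satisfies \eqref{eq:min} for smooth variations is a local minimizer.
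\end{lemma}

\begin{proof}
The measures $\nu_\eps=(\Le^n,g+\varphi_\eps)$ converge weakly$^*$ to $\nu=(\Le^n,g+\varphi)$. They converge strictly, because
\[
|\nu_\eps|(\Omega)\le\int_\Omega\sqrt{1+|g+(\varphi^a)_\eps|^2}\dd x+|\varphi^s|(\Omega)\to|\nu|(\Omega).
\]
Put $\tilde f(x,t,z)=|t|f(x,z/|t|)$ for $t\ne0$ and $\tilde f(x,0,z)=f^\infty(x,z)$. Then $\En(g+\varphi,\Omega)=\int\tilde f(x,\frac{\mathrm d\nu}{\mathrm d|\nu|})\dd|\nu|$, and likewise for $\nu_\eps$. On $\Omega\times\{t^2+|z|^2=1\}$ the function $\tilde f$ is bounded and upper semicontinuous, hence a decreasing limit of bounded continuous functions. We apply Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP00} to each of these and conclude by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:shift}
Assume \ref{A1} and \ref{A2}. Let $x_0$ be a point at which \ref{A2} holds, $z_0\in V$ and $\ell=\ell(x_0,z_0)$.
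\begin{enumerate}
\item If $\B$ is any homogeneous operator with $\A\B=0$, then $\partial_z^2f(x_0,z_0)e\cdot e\ge\ell|e|^2$ for all $e\in\im\B(\xi)$ and $\xi\ne0$.
\item Under \eqref{CR}, $|\partial_zf(x,z)\cdot e|\le c|e|$ for all $(x,z)\in\Omega\times V$ and $e\in V_0$.
\item For $(x,a)$ in a compact subset of $\Omega\times V$ we have $|f_a(x,z)|\le cE(z)$ for all $z\in V$.
\item If \ref{A3} holds at $x_0$, then all $(x,a)$ near $(x_0,z_0)$ satisfy
\[
f_a(x,z)\ge f_{z_0}(x_0,z)-\tfrac\ell2E(z)\quad\text{for all }z\in V_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $\varphi$ by $t\varphi$ in \ref{A2} and letting $t\to0$ gives $\int\partial_z^2f(x_0,z_0)\varphi\cdot\varphi\ge\ell\int|\varphi|^2$. Take $\varphi=j^{-k}\B(\eta(y)\cos(j\xi\cdot y)u_0)$, where $k$ is the order of $\B$ and $0\neq\eta\in\CC_c^\infty$, and let $j\to\infty$.

(b) By (a) and continuity, $t\mapsto f(x,z+te)$ is convex for all $x$, $z$ and $e\in\Lambda$. By the growth bound its slope is at most $L|e|$ in modulus. Now choose a basis of $V_0$ in $\Lambda$.

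(c), (d) For $|z|\le1$ use $f_a(x,z)=\int_0^1(1-t)\partial_z^2f(x,a+tz)z\cdot z\dd t$ and the local uniform continuity of $\partial_z^2f$. For $|z|\ge1$ we have $1+|z|\le6E(z)$. Then (c) follows from the growth bound, and (d) from \ref{A3} and the continuity of $f$ and $\partial_zf$.
\end{proof}

\begin{definition}\label{def:garding}
A pair $(x_0,z_0)\in\Omega\times V$ is a \emph{G\aa rding point} if there are $\delta_0,\lambda>0$ such that $B_{\delta_0}(x_0)\Subset\Omega$, $\partial_z^2f(x_0,z_0)e\cdot e\ge\lambda|e|^2$ for $e\in\Lambda$, and
\begin{equation}\label{eq:garding}
\int f_{a(x)}(x,\varphi(x))\dd x\ge\lambda\int E(\varphi)\dd x
\end{equation}
for all measurable $a\colon B_{\delta_0}(x_0)\to B_{\delta_0}(z_0)$ and all smooth variations $\varphi$ supported in $B_{\delta_0}(x_0)$.
\end{definition}

G\aa rding points form an open set. Under \eqref{CR} and \ref{A1}--\ref{A3}, Lemma~\ref{lem:shift}(a),(d) shows that $(x_0,z_0)$ is a G\aa rding point for a.e.\ $x_0$ and every $z_0$. This is the only use of \ref{A3} in the proof of Theorem~\ref{thm:A}.

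\begin{remark}\label{rem:convex}
Suppose that $\partial_z^2f$ is positive definite everywhere. Then $f_a(x,z)\ge\lambda E(z)$ locally uniformly in $(x,a)$, by Taylor's formula for $|z|\le1$ and by convexity for $|z|>1$. Every pair is therefore a G\aa rding point, and Theorem~\ref{thm:A} holds without \ref{A3}.
\end{remark}

\begin{lemma}\label{lem:compare}
Assume \eqref{CR}, \ref{A1} and \eqref{eq:ILR}. Suppose that $V_0=V$, or that $|\partial_zf(x,z)|\le c(1+|z|)$ locally uniformly in $x$. Then \ref{A2}--\ref{A4} hold, with $\mu(r)=Lr$.
\end{lemma}

\begin{proof}
Let $g=f(x_0,\cdot)-\ell E$ be $\A$-quasiconvex and let $\varphi$ be a smooth variation. For large cubes $Q$ we have
\[
\int_Q\big(g(z_0+\varphi)-g(z_0)\big)\dd y\ge|Q|\Big(g\Big(z_0+\fint_Q\varphi\Big)-g(z_0)\Big).
\]
As $Q$ exhausts $\R^n$, the right side tends to $\partial_zg(z_0)\cdot\int\varphi$. Hence $\int f_{z_0}(x_0,\varphi)\ge\ell\int E_{z_0}(\varphi)$, and Remark~\ref{rem:convex} applied to $E$ gives \ref{A2}. If $V_0=V$, then $\partial_zf$ is bounded by Lemma~\ref{lem:shift}(b). In both cases, for $(x,a)$ near $(x_0,z_0)$,
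\[
|f(x,a+z)-f(x_0,z_0+z)|\le c|a-z_0|(1+|z|)+|f(x,0)-f(x_0,0)|+L|x-x_0||z_0+z|,
\]
which gives \ref{A3}. Condition \ref{A4} is contained in \eqref{eq:ILR}.
\end{proof}

\section{A local representation formula}\label{sec:rep}

In this section and the next we assume \eqref{CR}.

\begin{proposition}\label{prop:rep}
There are a kernel $K\in\WW^{k-1,1}(\R^n,\operatorname{Lin}(V,U))$ and a scalar function $\rho\in\CC^\infty(\R^n)$, both compactly supported in $B_1$, such that every $\A$-free $w\in\M(B_{3r}(x),V)$ satisfies
\[
w=\rho_r*w+\B u\quad\text{in }B_{2r}(x),\qquad\text{where }u=r^kK_r*w.
\]
Moreover, with the integrable kernel $J=(K,DK,\dots,D^{k-1}K)$,
\begin{equation}\label{eq:J}
|D^iu|\le r^{k-i}|J_r*w|\quad\text{a.e.\ in }B_{2r}(x),\quad0\le i\le k-1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:exact}, the matrix
\[
\square(\xi)=|\xi|^{2h}\B(\xi)\B(\xi)^T+|\xi|^{2k}\A(\xi)^T\A(\xi)
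\]
is positive definite for $\xi\ne0$. Thus $q=\det\square$ is a scalar homogeneous elliptic polynomial, of some degree $d$. The two summands of $\square$ annihilate each other, so each commutes with $\square$ and with its adjugate. Therefore
\[
q\,\mathrm{Id}=\B\mathscr G+\mathscr H\A,\qquad\mathscr G=|\xi|^{2h}\B^T\adj\square,\quad\mathscr H=|\xi|^{2k}(\adj\square)\A^T,
\]
and $\mathscr G$ has degree $d-k$.

Let $\Phi$ be a fundamental solution of $q(\partial)$. The Dirac mass $\delta$ belongs to $\WW^{-1,p}$ for $p>1$ close to $1$. By elliptic regularity, $\Phi$ lies in $\WW^{d-1,p}_\loc$ and is smooth off the origin. Take $\chi\in\CC_c^\infty(B_1)$ equal to $1$ near the origin, and set
\[
K=\mathscr G(\partial)(\chi\Phi),\qquad\rho=\delta-q(\partial)(\chi\Phi).
\]
These have the required regularity and support. If $\A w=0$ in $B_3$, then in $B_2$
\[
w-\rho*w=(\chi\Phi)*q(\partial)w=(\chi\Phi)*\B\mathscr Gw=\B(K*w).
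\]
The general case follows by scaling, and \eqref{eq:J} holds since $D^iu=r^{k-i}(D^iK)_r*w$.
\end{proof}

The following lemma provides all the compactness needed in the blow-up argument.

\begin{lemma}\label{lem:compact}
Let $G$ be an integrable matrix valued kernel supported in $B_r$. Suppose that $w_j\wsto w$ in $\M(B_{3r},V)$, that $w\in\LL^\infty(B_{3r})$, and that $\int_{B_{3r}}E(\lambda_jw_j)\le C\lambda_j^2$ for some $\lambda_j>0$. Then
\[
\limsup_{j\to\infty}\frac1{\lambda_j^2}\fint_{B_{2r}}E(\lambda_jG*w_j)\dd x\le2\|G\|_{\LL^1}^2\|w\|_{\LL^\infty(B_{3r})}^2.
\]
\end{lemma}

\begin{proof}
Given $0<\eps<1$, write $G=G'+G''$ with $G'\in\CC_c(B_r)$ and $\|G''\|_{\LL^1}\le\eps$. The function $E$ is convex and $1$-Lipschitz, and $E(0)=0$. So Jensen's inequality gives
\[
E(\lambda_jG''*w_j)\le|G''|*E(\lambda_jw_j^a)+|G''|*|\lambda_jw_j^s|.
\]
The integral of the right side over $B_{2r}$ is at most $\eps C\lambda_j^2$. Also $G'*w_j\to G'*w$ uniformly in $B_{2r}$. The upper limit in question is thus at most $2(\|G\|_{\LL^1}+\eps)^2\|w\|_{\LL^\infty}^2+2\eps C/|B_{2r}|$, and we let $\eps\to0$.
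\end{proof}

\section{Partial regularity}\label{sec:reg}

Throughout this section $f$ satisfies \ref{A1}, \ref{A2} and \ref{A4}, and $v$ is a local minimizer. We fix a G\aa rding point $(x_0,z_0)$ with constants $\delta_0,\lambda$, and let $\mu$ be the modulus in \ref{A4} for $\mathcal K=\overline B_{\delta_0}(x_0)\times\overline B_{\delta_0}(z_0)$. Constants may depend on $f$, $\A$, $\B$ and $(x_0,z_0)$. Our aim is the following $\eps$-regularity theorem.

\begin{theorem}\label{thm:eps}
Let $0<\alpha<1$. There is $\eps_0>0$ such that if
\[
R<\eps_0\quad\text{and}\quad\fint_{B_{2R}(x_0)}|v-z_0|<\eps_0,
\]
then $v$ is continuous in $B_R(x_0)$. If in addition $\mu(r)\le cr^\alpha$, then $v\in\CC^{0,\alpha}_\loc(B_R(x_0))$.
\end{theorem}

\subsection{Caccioppoli-type inequality}

\begin{proposition}\label{prop:cacc}
There are $\delta_1,c>0$ with the following property. If $B_{3r}(x)\subset B_{\delta_1}(x_0)$, $|z-z_0|\le\delta_1$ and $m:=\sup_{B_{2r}(x)}|\rho_r*(v-z)|\le\delta_1$, then
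\[
\fint_{B_r(x)}E(v-z)\le c\fint_{B_{2r}(x)}E\big(J_r*(v-z)\big)\dd y+cm^2+c\mu(2r)^2.
\]
\end{proposition}

\begin{proof}
All balls are centred at $x$, and we take $\delta_1<\delta_0/2$. By Proposition~\ref{prop:rep}, in $B_{2r}$ we have
\[
v=a+g,\qquad a=z+\rho_r*(v-z),\quad g=\B u,\quad u=r^kK_r*(v-z).
\]
The field $a$ is smooth and takes values in $B_{\delta_0}(z_0)$. Put $\sigma(y)=\partial_zf(y,a(y))$. For a measure $w$ and a Borel set $S\subset B_{2r}$ define
\[
\G(w,S)=\En(a+w,S)-\En(a,S)-\int_S\sigma\cdot\mathrm dw.
\]
By Lemma~\ref{lem:shift}(c) and the bound $|f^\infty(y,\zeta)|\le L|\zeta|$,
\begin{equation}\label{eq:Gupper}
|\G(w,S)|\le c\int_SE(w).
\end{equation}

Let $r\le s<t\le2r$. Choose $\eta\in\CC_c^\infty(B_t,[0,1])$ with $\eta=1$ on $B_s$ and $|D^i\eta|\le c(t-s)^{-i}$ for $i\le k$. Then $\varphi=\B(\eta u)$ is a variation with $\varphi(B_t)=0$, and $\varphi=g$ on $B_s$. By the Leibniz rule and \eqref{eq:J},
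\begin{equation}\label{eq:leibniz}
\varphi=\eta g+\psi,\qquad|\psi|\le c\Big(\frac r{t-s}\Big)^k|J_r*(v-z)|.
\end{equation}
Apply \eqref{eq:garding} to the mollifications of $\varphi$. Lemma~\ref{lem:moll} on $B_t$, the continuity of $\sigma$ and the weak$^*$ lower semicontinuity of $\int E(\cdot)$ allow us to pass to the limit, and we obtain
\begin{equation}\label{eq:c1}
\lambda\int_{B_t}E(\varphi)\le\G(\varphi,B_t)=\G(g,B_t)+\G(\varphi,B_t\setminus B_s)-\G(g,B_t\setminus B_s).
\end{equation}
The minimality inequality $\En(v,B_t)\le\En(v-\varphi,B_t)$ reads
\begin{equation}\label{eq:c2}
\G(g,B_t)\le\G(g-\varphi,B_t\setminus B_s)-\int_{B_t}\sigma\cdot\mathrm d\varphi.
\end{equation}
Since $\varphi(B_t)=0$, we may subtract the constant $\partial_zf(x,z)$ from $\sigma$ in the last term. We have
\[
\kappa:=\sup_{B_{2r}}|\sigma-\partial_zf(x,z)|\le cm+\mu(2r),
\]
and $\kappa\le\lambda/6$ if $\delta_1$ is small. Considering $|\zeta|\le1$ and $|\zeta|>1$ separately, we see that $\kappa|\zeta|\le\frac\lambda2E(\zeta)+c\kappa^2$. Hence
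\begin{equation}\label{eq:c3}
\Big|\int_{B_t}\sigma\cdot\mathrm d\varphi\Big|\le\kappa|\varphi|(B_t)\le\frac\lambda2\int_{B_t}E(\varphi)+c\kappa^2r^n.
\end{equation}
Together, \eqref{eq:Gupper}--\eqref{eq:c3} give
\[
\int_{B_s}E(g)\le c_1\int_{B_t\setminus B_s}E(g)+c\Big(\frac r{t-s}\Big)^{2k}\int_{B_{2r}}E\big(J_r*(v-z)\big)\dd y+c\kappa^2r^n.
\]
We add $c_1\int_{B_s}E(g)$ to both sides and use the iteration lemma \cite[Lemma~6.1]{Giu03}. This bounds $\fint_{B_r}E(g)$ by the right side of the claim. Finally, $\fint_{B_r}E(v-z)\le2\fint_{B_r}E(g)+2m^2$.
\end{proof}

\subsection{Excess decay estimate}
We measure the excess by
\[
\X(x,r)=\Big(\fint_{B_r(x)}E\big(v-(v)_{x,r}\big)\Big)^{1/2}.
\]

\begin{proposition}\label{prop:decay}
For every $\gamma\in(0,1)$ there are $\tau\in(0,\frac18)$, $\delta_2\in(0,1)$ and $C>0$ such that
\begin{equation}\label{eq:small}
|x-x_0|+r+|(v)_{x,r}-z_0|+\X(x,r)<\delta_2
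\end{equation}
implies $\X(x,\tau r)\le\tau^\gamma\X(x,r)+C\mu(r)$.
\end{proposition}

\begin{proof}
Fix $\tau\in(0,\frac18)$ and suppose that no $\delta_2$ and $C$ work. Then there are $x_j\to x_0$ and $r_j\to0$ such that $z_j:=(v)_{x_j,r_j}\to z_0$, $\lambda_j:=\X(x_j,r_j)\to0$ and
\begin{equation}\label{eq:contra}
\X(x_j,\tau r_j)>\tau^\gamma\lambda_j+j\mu(r_j).
\end{equation}
By \eqref{eq:E} the left side is at most $2\tau^{-n/2}\lambda_j$. Hence $\lambda_j>0$ and $\mu(r_j)/\lambda_j\to0$. Define $\A$-free measures on $B_1$ by
\[
w_j=\frac{v(x_j+r_j\,\cdot\,)-z_j}{\lambda_j},
\]
where the rescaling is that of distributions. Then $\fint_{B_1}E(\lambda_jw_j)=\lambda_j^2$, so that $|w_j|(B_1)\le2|B_1|$ and $|w_j^s|(B_1)\le|B_1|\lambda_j$ for large $j$. Along a subsequence $w_j\wsto w$, with $\A w=0$ and $|w|(B_1)\le2|B_1|$.

\emph{Step 1: the limit system.} Let $A=\partial_z^2f(x_0,z_0)$ and $\phi\in\CC_c^\infty(B_1,U)$. Smooth variations leave $v^s$ unchanged, and Lemma~\ref{lem:shift}(b) justifies differentiating the energy along them. Since $\int\B\phi=0$, the Euler--Lagrange equation gives
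\begin{equation}\label{eq:EL}
\int_{B_1}\big(\partial_zf(x_j+r_jy,z_j+\lambda_jw_j^a)-\partial_zf(x_j,z_j)\big)\cdot\B\phi\dd y=0.
\end{equation}
For each $\eps>0$ there is $c_\eps$ such that for large $j$, all $y\in B_1$, $\zeta\in V$ and unit vectors $e\in V_0$,
\[
\big|\big(\partial_zf(x_j+r_jy,z_j+\zeta)-\partial_zf(x_j,z_j)-A\zeta\big)\cdot e\big|\le\mu(r_j)+\eps|\zeta|+c_\eps E(\zeta).
\]
For $|\zeta|$ below a threshold depending on $\eps$, this follows from \ref{A4} and the continuity of $\partial_z^2f$. Above the threshold it follows from Lemma~\ref{lem:shift}(b). We take $\zeta=\lambda_jw_j^a$, use \eqref{eq:EL} and divide by $\lambda_j$. Including the singular part of $w_j$, we find
\[
\Big|\int_{B_1}A\B\phi\cdot\mathrm dw_j\Big|\le c\|\B\phi\|_{\LL^\infty}\Big(\frac{\mu(r_j)}{\lambda_j}+\eps+(c_\eps+1)\lambda_j\Big).
\]
Letting $j\to\infty$ and then $\eps\to0$ gives $\B^*(Aw)=0$. By Lemma~\ref{lem:linear}(a), $w$ is smooth and
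\begin{equation}\label{eq:flat}
\sup_{B_{3\tau}}|w-w(0)|\le c\tau,
\end{equation}
with $c$ independent of $\tau$.

\emph{Step 2: the contradiction.} Put $\tilde w_j=w_j-w(0)$. The functions $\rho_\tau*\tilde w_j$ converge uniformly in $B_{2\tau}$, so $m_j=\sup_{B_{2\tau}}|\rho_\tau*\tilde w_j|$ satisfies $\limsup m_j\le c\tau$ by \eqref{eq:flat}. For large $j$ we can therefore apply Proposition~\ref{prop:cacc} with $x=x_j$, $r=\tau r_j$ and $z=z_j+\lambda_jw(0)$. With \eqref{eq:E} this gives
\[
\frac{\X(x_j,\tau r_j)^2}{\lambda_j^2}\le\frac c{\lambda_j^2}\fint_{B_{2\tau}}E(\lambda_jJ_\tau*\tilde w_j)\dd y+cm_j^2+c\frac{\mu(r_j)^2}{\lambda_j^2}.
\]
We have $\int_{B_1}E(\lambda_j\tilde w_j)\le c\lambda_j^2$ and $\|J_\tau\|_{\LL^1}=\|J\|_{\LL^1}$. By Lemma~\ref{lem:compact} and \eqref{eq:flat}, the upper limit of the right side is at most $c_2\tau^2$, with $c_2$ independent of $\tau$. This contradicts \eqref{eq:contra} if $\tau$ was chosen so that $c_2\tau^2<\tau^{2\gamma}$.
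\end{proof}

\subsection{Iteration and proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Fix $\gamma\in(\alpha,1)$ and take $\tau,\delta_2,C$ from Proposition~\ref{prop:decay}. For $x\in B_R(x_0)$ put $e_i=\X(x,\tau^iR)$ and $a_i(x)=(v)_{x,\tau^iR}$. Then $e_0\le c\sqrt{\eps_0}$ and $|a_0(x)-z_0|\le2^n\eps_0$. By the Dini condition, $\sum_i\mu(\tau^iR)\to0$ as $R\to0$.

Suppose that \eqref{eq:small} holds at the radii $\tau^iR$ for $i\le N$. For these $i$, Proposition~\ref{prop:decay} and \eqref{eq:E} give
\[
e_{i+1}\le\tau^\gamma e_i+C\mu(\tau^iR),\qquad|a_{i+1}(x)-a_i(x)|\le2\tau^{-n}e_i.
\]
Summing, we obtain
\[
\sum_{i\le N+1}e_i+|a_{N+1}(x)-z_0|\le c\Big(\sqrt{\eps_0}+\sum_{i\ge0}\mu(\tau^iR)\Big),
\]
with $c$ independent of $N$ and $x$. If $\eps_0$ is small, it follows by induction that \eqref{eq:small} holds for all $i$. Consequently
\begin{equation}\label{eq:ei}
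e_i\le c\tau^{\gamma i}+C\sum_{l<i}\tau^{\gamma(i-1-l)}\mu(\tau^lR),
\end{equation}
and the right side is a summable sequence independent of $x$.

The averages of $|v|$ over the balls $B_{\tau^iR}(x)$ are thus bounded uniformly in $i$ and $x$, so $v$ is a bounded function in $B_R(x_0)$. Then $a_i$ is continuous in $B_{R-\tau^iR}(x_0)$. The $a_i$ converge uniformly, and their limit equals $v$ almost everywhere. Hence $v$ is continuous. If $\mu(r)\le cr^\alpha$, then \eqref{eq:ei} gives $e_i\le c\tau^{\alpha i}$. Thus $\fint_{B_r(x)}|v-(v)_{x,r}|\le c(r/R)^\alpha$ for $r\le R$, and Campanato's criterion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Omega'$ be the set of $x_0\in\Omega$ such that $v$ is continuous near $x_0$ and $(x_0,v(x_0))$ is a G\aa rding point. This set is open. For a.e.\ $x_0$, the pair $(x_0,v^a(x_0))$ is a G\aa rding point and $\fint_{B_R(x_0)}|v-v^a(x_0)|\to0$ as $R\to0$. Every such $x_0$ belongs to $\Omega'$ by Theorem~\ref{thm:eps}, which proves (a). At a point of $\Omega'$ the smallness condition of Theorem~\ref{thm:eps} holds for small $R$, whatever the value of $\eps_0$. This proves (b).

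For (c) we show by induction on $l$ that $v\in\CC^{l,\beta}_\loc(\Omega')$ for all $\beta<1$. The case $l=0$ is (b). Assume the claim for $l$ and work in a small ball in $\Omega'$. Write $\Delta_\zeta w=w(\cdot+\zeta)-w$ for small $\zeta\in\R^n$. The $\A$-free field $w=\Delta_\zeta D^lv$ solves a system $\B^*(Aw-g)=0$ in which $A$ is bounded in $\CC^{0,\beta}$ and uniformly positive on $\Lambda$, and $\|g\|_{\CC^{0,\beta}}\le c|\zeta|$. Indeed, for $l=0$ we take differences in $\B^*\partial_zf(x,v)=0$, which gives
\[
A=\int_0^1\partial_z^2f(x,v+t\Delta_\zeta v)\dd t,\qquad g=\partial_zf(x,v(x+\zeta))-\partial_zf(x+\zeta,v(x+\zeta)).
\]
For $l\ge1$ we first differentiate $l$ times. This gives $\B^*(AD^lv-g_l)=0$, where $A=\partial_z^2f(x,v)$ and $g_l$ is a smooth function of $(x,v,\dots,D^{l-1}v)$. Both are of class $\CC^{1,\beta}$, and we take $g=\Delta_\zeta g_l-(\Delta_\zeta A)D^lv(\cdot+\zeta)$.

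Lemma~\ref{lem:linear}(b) now yields $\|\Delta_\zeta D^lv\|_{\CC^{0,\beta}}\le c|\zeta|^\beta$ on a smaller ball, and hence $|\Delta_\zeta^2D^lv|\le c|\zeta|^{2\beta}$. For $\beta>\frac12$ this means that $D^lv\in\CC^{1,2\beta-1}_\loc$, which completes the induction.
\end{proof}

\section{Necessity of constant rank}\label{sec:nec}

\subsection{Proof of Theorem~\ref{thm:B}}
We first note that the assumption on $z_0$ is mild. By \ref{A2} and Lemma~\ref{lem:moll}, the constant $z_0$ is a local minimizer exactly when
\begin{equation}\label{eq:z0}
\partial_zf(z_0)\cdot\int\varphi\dd x=0\quad\text{for all smooth variations }\varphi.
\end{equation}
Since $\int\varphi=\hat\varphi(0)$ lies in $\bigcap_{\xi\ne0}\ker\A(\xi)$, every $z_0$ qualifies if this intersection is trivial.

\emph{Step 1: two subspaces.} We claim that there are a unit vector $\xi_0$ and subspaces $N\subsetneq N'\subset V$ such that:
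\begin{enumerate}[label={\rm(\roman*)}]
\item $e\,g(x\cdot\xi_0)$ is $\A$-free for all $e\in N'$ and $g\in\LL^\infty(\R)$;
\item $\hat\varphi(t\xi_0)\in N+\mathrm iN$ for all $t\in\R$ and all smooth variations $\varphi$;
\item $\partial_z^2f(z_0)$ is positive definite on $N$.
\end{enumerate}
Let $d$ be the maximal rank of $\A(\xi)$, which is attained on a dense set. Choose a unit vector $\xi_0$ at which the rank is smaller, and points $\xi_j\to\xi_0$ at which it equals $d$. Along a subsequence, $\ker\A(\xi_j)$ converges in the Grassmannian to a subspace $N$ of $N':=\ker\A(\xi_0)$. Comparing dimensions shows that $N\ne N'$. Property (i) is clear. For $t\ne0$ the vector $\hat\varphi(t\xi_j)$ lies in the complexification of $\ker\A(\xi_j)$, so (ii) follows from the continuity of $\hat\varphi$.

For (iii) we use the construction of potentials from \cite{Rai19}. Put $M(\xi)=\A(\xi)^T\A(\xi)$. Then $\det(t-M(\xi))=t^{\dim V-d}p(t,\xi)$ for a polynomial $p$, and $\B(\xi)=p(M(\xi),\xi)$ is a homogeneous polynomial matrix. Where the rank equals $d$, it is a nonzero multiple of the orthogonal projection onto $\ker\A(\xi)$. By density, $\A\B=0$. Lemma~\ref{lem:shift}(a) gives $\partial_z^2f(z_0)e\cdot e\ge\ell|e|^2$ on each $\ker\A(\xi_j)$, and hence on $N$.

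\emph{Step 2: the minimizer.} Let $P_N$ be the orthogonal projection onto $N$. By (iii), the $\CC^1$ map
\[
N'\to N,\qquad e\mapsto P_N\big(\partial_zf(z_0+e)-\partial_zf(z_0)\big),
\]
is a submersion at $0$. As $\dim N'>\dim N$, it has arbitrarily small zeros $e\ne0$. For such an $e$, the vector $\sigma=\partial_zf(z_0+e)-\partial_zf(z_0)$ is orthogonal to $N$.

Take a Borel set $S\subset\R$ such that both $S$ and its complement have positive measure in every interval, and define
\[
v(x)=z_0+e\,\mathbf 1_S(x\cdot\xi_0).
\]
This field is $\A$-free by (i), and it has no continuous representative on any ball. Let $\varphi$ be a smooth variation supported in $\Omega$. The function $s\mapsto\int_{\{x\cdot\xi_0=s\}}\sigma\cdot\varphi\dd\mathcal H^{n-1}$ has Fourier transform $\sigma\cdot\hat\varphi(t\xi_0)$, which vanishes by (ii). Together with \eqref{eq:z0} this gives
\[
\int\partial_zf(v)\cdot\varphi\dd x=\partial_zf(z_0)\cdot\int\varphi\dd x+\int\mathbf 1_S(x\cdot\xi_0)\,\sigma\cdot\varphi\dd x=0.
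\]
If $e$ is small enough, Lemma~\ref{lem:shift}(d) and \ref{A2} now yield
\[
\En(v+\varphi,\Omega)-\En(v,\Omega)=\int f_{v(x)}(\varphi(x))\dd x\ge\int\Big(f_{z_0}(\varphi)-\frac\ell2E(\varphi)\Big)\dd x\ge0.
\]
By Lemma~\ref{lem:moll}, $v$ is a local minimizer. \qed

\subsection{The potential setting}
Let now $\B$ be an arbitrary homogeneous operator of order $k\ge1$ from $U$ to $V$. Put $\Lambda=\bigcup_\xi\im\B(\xi)$. Since $\B u$ takes values in $\spann\Lambda$, we take $V=V_0=\spann\Lambda$. The admissible fields are the measures $v=\B u$ with $u\in\mathscr D'(\Omega,U)$. The variations in \eqref{eq:min} are the measures $\B\phi$ with $\phi$ compactly supported in $\Omega$, and those in \ref{A2} are the fields $\B\phi$ with $\phi\in\CC_c^\infty(\R^n,U)$.

\begin{theorem}\label{thm:pot}
In this setting, Theorem~\ref{thm:A} holds for $v=\B u$ if $\B$ has constant rank. If $\B$ does not have constant rank, Theorem~\ref{thm:B} holds for every $z_0\in V$.
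\end{theorem}

\begin{proof}
If $\B$ has constant rank, applying \cite{Rai19} to its adjoint gives an operator $\A$ with \eqref{eq:exact}. Then $\B u$ is $\A$-free, and the proof of Theorem~\ref{thm:A} only uses variations of the form $\B\phi$.

Otherwise, choose points $\xi_j$ of maximal rank converging to a unit vector $\xi_0$ of smaller rank. Put $N=\im\B(\xi_0)$ and, along a subsequence, $N'=\lim\im\B(\xi_j)\supsetneq N$. Property (ii) and \eqref{eq:z0} are clear, and (iii) follows as in Lemma~\ref{lem:shift}(a). To apply Step 2 it remains to see that $z_0+e\,g(x\cdot\xi_0)$ is of the form $\B u$ when $e\in N'$. Constants are, because $\B((x\cdot\xi)^ku_0)=k!\,\B(\xi)u_0$.

For the plane wave we use the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Pal70}: the system $\B u=w$ is solvable in $\mathscr D'(\R^n)$ if $p(\partial)w=0$ for every polynomial row vector $p$ with $p\B=0$. It suffices to consider homogeneous $p$. Such a $p(\xi_j)$ vanishes on $\im\B(\xi_j)$, so $p(\xi_0)e=0$. Therefore $p(\partial)$ annihilates $e\,g(x\cdot\xi_0)$.
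\end{proof}

\section{Counterexamples and proof of Theorems~\ref{thm:C} and~\ref{thm:D}}\label{sec:ex}

\subsection{The modulus of continuity}
Theorem~\ref{thm:C} reduces to the classical failure of endpoint estimates for singular integrals.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f_0$ be a smooth radial function of linear growth with positive definite Hessian and $f_0(z)=|z|^2/2$ for $|z|\le1$. For bounded continuous $b$, the integrand $f=f_0-b\cdot z$ satisfies \ref{A1}--\ref{A3}. By convexity and Lemma~\ref{lem:moll}, an $\A$-free field $v$ with $|v|\le1$ is a local minimizer as soon as $v-b$ is orthogonal to all smooth variations.

For (c), take $v=b=e\,g(x\cdot\xi)$, where $\xi\neq0$, $e\in\ker\A(\xi)$ is small and nonzero, and $g(t)=\sum_{i\ge0}2^{-i\alpha}\cos(2^it)$ is the Weierstrass function.

For (a) and (b), let $P$ be the Fourier multiplier whose symbol is the orthogonal projection onto $\ker\A(\xi)$. If $b\in\CC_c(\R^n,V)$ and $|Pb|\le1$, then $v=Pb$ is a local minimizer. Let $X$ be the Banach space of continuous $b$ supported in $\overline\Omega$ with finite norm
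\[
\|b\|_X=\sup_{x\ne y}\frac{|b(x)-b(y)|}{\mu(|x-y|)}+\|Pb\|_{\LL^\infty(\R^n)}.
\]
For a ball $B\Subset\Omega$, let $X_B$ consist of those $b\in X$ for which $Pb$ is continuous on $B$ in case (a), and Lipschitz on $B$ in case (b). This subspace is a countable union of closed sets, so it is meagre if it is proper. By Baire's theorem, applied to countably many balls, it is enough to show that $X_B\ne X$; we then normalize so that $\|b\|_X\le1$. We may assume that $B$ is centred at the origin.

The kernel of $P$ is homogeneous of degree $-n$ and smooth off the origin \cite[Theorems~7.1.16 and~7.1.18]{Hor03}. It does not vanish identically there, since the symbol is not constant. By homogeneity, neither the kernel nor its gradient vanishes identically on $B_1\setminus\overline B_{1/2}$. Hence there is $\phi\in\CC_c^\infty(B_1\setminus\overline B_{1/2},V)$ such that $\Phi=P\phi$ has $\Phi(0)\ne0$ and $D\Phi(0)\ne0$. The function $\Phi$ is smooth, with $|D^j\Phi(x)|\le c_j(1+|x|)^{-n-j}$.

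Let $t_i=\pm\mu(2^{-i})$ and $b(x)=\sum_{i\ge i_0}t_i\phi(2^ix)$, with $i_0$ so large that $b$ is supported in $B$. The terms have disjoint supports, and $\mu(2^{-i})\min\{1,2^ir\}\le\mu(r)$ by concavity. So $b$ has modulus of continuity $c\mu$. For $2^{-l-1}<|x|\le2^{-l}$,
\[
Pb(x)=\sum_{i\ge i_0}t_i\Phi(2^ix)=\Phi(0)\sum_{i_0\le i\le l}t_i+O\Big(\sum_{i\ge i_0}|t_i|2^{-|i-l|}\Big).
\]
The error term is bounded and tends to zero as $l\to\infty$. In case (a) we have $\sum|t_i|=\infty$ and $t_i\to0$, so the signs can be chosen to make the partial sums bounded and divergent. Then $Pb$ is bounded and has no essential limit at $0$. In case (b) we take $t_i=2^{-i}$. Then $Pb$ is bounded, and the same computation gives $D(Pb)(x)=l\,D\Phi(0)+O(1)$ as $l\to\infty$. In both cases $b\in X\setminus X_B$.
\end{proof}

\subsection{A quasiconvex function with a flat well}
For Theorem~\ref{thm:D} we need a quasiconvex function that vanishes near the origin and has a deeper well at the rank two matrix $Z=\diag(-1,1)$. Two-well constructions of this type are due to \v Sver\'ak \cite{Sve91} and Zhang \cite{Zha92}. The rigidity statement and the covering argument in the proof are those of Ball and James \cite{BJ87,BJ15}.

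\begin{lemma}\label{lem:well}
There is a smooth quasiconvex $g\colon\R^{2\times2}\to\R$ that vanishes near $0$ and satisfies
\[
|g(z)|\le c|z|,\qquad g(z)\ge g(Z)-Z\cdot(z-Z)\quad\text{for all }z.
\]
\end{lemma}

\begin{proof}
For a smooth map $u\colon\R^2\to\R^2$ write $S_u=\{|Du-Z|<\frac12\}$. We claim that there is $\eps\in(0,\frac14]$ such that for all $u$ and all discs $B$,
\begin{equation}\label{eq:rigid}
|S_u\cap B|=\tfrac12|B|\quad\Longrightarrow\quad\fint_B\dist(Du,\{0,Z\})\dd x\ge2\eps.
\end{equation}
If not, then after rescaling there are maps with $Du_j=\chi_jZ+e_j$ in $B_1$, where the $\chi_j$ are indicator functions with $\fint_{B_1}\chi_j\to\frac12$, and the bounded functions $e_j$ tend to $0$ in $\LL^1$. Taking the curl gives $D\chi_j=\di\tilde e_j$, where $\tilde e_j$ is a fixed linear function of $e_j$, extended by zero outside $B_1$. The singular integrals $R_j=\Delta^{-1}\di\di\tilde e_j$ tend to $0$ in distributions, and in measure by the weak type $(1,1)$ estimate. Also $\chi_j\wsto\frac12$, since $D\chi_j\to0$ in distributions. The harmonic functions $\chi_j-R_j$ therefore converge to $\frac12$ locally uniformly. So $\chi_j\to\frac12$ in measure, which is absurd.

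Let $d_0$ and $d_1$ be the distances to the closed balls $\overline B_\eps(0)$ and $\overline B_\eps(Z)$, and let $d=\min\{d_0,d_1\}$. Let $Du=z+D\phi$ with $|z|\le\eps$ and $\phi\in\CC_c^\infty(\R^2,\R^2)$. The set $S_u$ is open and bounded, so each of its points is the centre of a disc $B$ with $|S_u\cap B|=\frac12|B|$. On such a disc $\fint_Bd(Du)\ge\eps$ by \eqref{eq:rigid}. Vitali's covering lemma gives
\begin{equation}\label{eq:layer}
|S_u|\le\frac{25}\eps\int_{\R^2}d(Du)\dd x.
\end{equation}

Put $a(z)=-1-Z\cdot z$ and $M=18+100/\eps$, and define
\[
H=\min\{Md_0,\ a+Md_1\}.
\]
Since $a\le2d_0$, we have $H\ge a$, with equality on $B_\eps(Z)$. Moreover $a\ge-4-2d_1$, and $d_1\ge\frac14$ outside $B_{1/2}(Z)$. Hence
\[
H\ge\frac{100}\eps\,d-4\cdot\mathbf 1_{B_{1/2}(Z)}.
\]
In particular $H=0$ on $B_\eps(0)$, and by \eqref{eq:layer} we have $\int H(z+D\phi)\ge0$ for $|z|\le\eps$. By Dacorogna's formula \cite[Theorem~6.9]{Dac08}, the quasiconvex envelope $QH$ vanishes on $B_\eps(0)$. It also satisfies $a\le QH\le H$. Let $g$ be the mollification of $QH$ with an even kernel supported in $B_{\eps/2}$. Then $g$ is smooth, quasiconvex and of linear growth. It vanishes near $0$, and $g\ge a$ with equality at $Z$.
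\end{proof}

\subsection{A layer of large gradients}
The next lemma gives the profile of a single layer. The essential feature is that the perturbation $G$ acts only on matrices of size at least comparable to $T$, while its growth constant does not depend on $T$.

\begin{lemma}\label{lem:layer}
There is $c_0\ge1$ such that for every $T\ge1$ there are smooth functions $\psi,s\colon\R\to\R$ and $G\colon\R\times\R^{2\times2}\to\R$ with the following properties, where $p=\diag(\psi',\psi)$ and $q=\diag(s,s')$.
\begin{enumerate}
\item $\psi(0)\ge T$ and $|s|+|s'|\le c_0$. The functions $\psi$, $s$ and all their derivatives decay exponentially at infinity.
\item $G(t,\cdot)$ is quasiconvex and $|G(t,z)|\le c_0|z|$. Moreover $G(t,z)=0$ if $|z|\le T/c_0$ or $|t|\ge5$.
\item $\tau:=q-\partial_zE(p)$ vanishes for $|t|\ge5$, and for all $t$ and $z$,
\begin{equation}\label{eq:support}
G(t,z)\ge G(t,p(t))+\tau(t)\cdot(z-p(t)).
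\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau=\diag(\tau_1,\tau_2)$ with
\[
\tau_1=s-\frac{\psi'}W,\qquad\tau_2=s'-\frac\psi W,\qquad W=\sqrt{1+\psi^2+\psi'^2}.
\]
For $t>4$, the functions
\[
\psi_*(t)=\frac1{\sinh(t-4)},\qquad s_*(t)=-\frac1{\cosh(t-4)}
\]
give $W=\coth^2(t-4)$ and $\tau=0$. We continue this exact solution across the origin.

\emph{Step 1: the profiles.} Choose $\delta\in(0,\frac13)$ with $\psi_*(4+3\delta)\ge T$. Let $\omega$ be a smooth odd function such that
\[
0\le\omega\le1\text{ on }[0,1],\quad\omega=1\text{ on }[1,4],\quad\omega\ge1\text{ on }[4,\infty),\quad\omega(t)=\coth(t-4)\text{ for }t\ge4+\delta.
\]
Let $\psi$ be the solution of $\psi'=-\omega\psi$ that equals $\psi_*$ for $t\ge4+\delta$. It is even and positive, and $\psi\ge T$ for $|t|\le4+3\delta$.

Let $\chi\colon\R\to[0,2]$ be smooth, with $\chi=2$ for $t\le4+2\delta$ and $\chi=0$ for $t\ge4+3\delta$. Define an odd function $s$ by
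\[
s(t)=\sinh5t\quad\text{for }|t|\le2,\qquad s(t)=s_*(t)-\int_t^\infty\chi\quad\text{for }t\ge3,
\]
interpolating between the two formulas on $[2,3]$ with a fixed cut-off function. Then (a) holds, $\tau=0$ for $|t|\ge4+3\delta$, and $|\tau_1|,|\tau_2|\le M$ with $M$ independent of $T$. We claim that
\begin{equation}\label{eq:signs}
\tau_2\ge2|\tau_1|\ \text{ on }(-2,2),\qquad\tau_1\le0\le\tau_2\ \text{ on }(3,\infty).
\end{equation}
The first inequality holds because $5\cosh5t-1\ge2|\sinh5t|+2$. For $t\ge4+\delta$ we have $\tau_1=-\int_t^\infty\chi$ and $\tau_2=\chi$. For $3\le t\le4+\delta$ we have $s'=s_*'+2\ge1$, and hence $s\le-1/\cosh\delta-2\delta\le-1$. This proves \eqref{eq:signs}.

\emph{Step 2: the integrand.} Let $\theta\colon\R\to\R$ be smooth and convex, with $\theta=0$ on $(-\infty,T/4]$ and $\theta'=1$ on $[T/2,\infty)$. With $g$ from Lemma~\ref{lem:well}, consider
\begin{align*}
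G_1&=\big(\tfrac12\tau_2+\tau_1\big)\theta\big(z_{22}+\tfrac12z_{11}\big)+\big(\tfrac12\tau_2-\tau_1\big)\theta\big(z_{22}-\tfrac12z_{11}\big),&&-2<t<2,\\
G_2&=M\psi\,g(z/\psi)+(M-\tau_1)\theta(-z_{11})+(M+\tau_2)\theta(z_{22}),&&1<t<4,\\
G_3&=-\tau_1\theta(-z_{11})+\tau_2\theta(z_{22}),&&t>3.
\end{align*}
All coefficients are nonnegative, so each $G_i$ satisfies (b) on its interval.

At $z=p(t)$, every argument of $\theta$ that has a nonzero coefficient is at least $T/2$. For $G_1$ this is because $|\psi'|\le\psi$ and $\psi\ge T$ on $(-2,2)$. For $G_2$ and $G_3$ it is because $-\psi'\ge\psi\ge T$ on $[1,4+3\delta]$. So $\theta'=1$ at these arguments. The convex functions $G_1$ and $G_3$ therefore have gradient $\tau$ at $p$, and they satisfy \eqref{eq:support}. On $(1,4)$ we have $p=\psi Z$, so the first term of $G_2$ has a supporting plane at $p$ with slope $-MZ=\diag(M,-M)$. The other two terms have slope $\diag(\tau_1-M,M+\tau_2)$. Thus $G_2$ satisfies \eqref{eq:support} too.

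Since $p(-t)=p(t)Z$ and $\tau(-t)=\tau(t)Z$, the functions $G_i(-t,zZ)$, $i=2,3$, have the same properties on the reflected intervals. Both (b) and \eqref{eq:support} are preserved by convex combinations. We obtain $G$ by gluing the five functions with a partition of unity in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
(a) Let $\mathcal C\subset(0,1)$ be a Cantor set of measure greater than $1-\eps$. Let $I_j$, $j\ge1$, be the bounded components of $\R\setminus\mathcal C$, with midpoints $m_j$. Choose $\zeta_j\in\CC_c^\infty(I_j,[0,1])$ equal to $1$ on $[m_j-l_j,m_j+l_j]$ for some $l_j>0$. Let $\psi_j,s_j,G^j$ be given by Lemma~\ref{lem:layer} with $T=j$. For a small scale $r_j<l_j/6$, put
\[
y^j=\Big(\frac{x_1-m_j}{r_j},\frac{x_2}{r_j}\Big),\qquad\tilde\psi_j(t)=\zeta_j(m_j+r_jt)\psi_j(t),\qquad\tilde s_j(t)=\zeta_j(m_j+r_jt)s_j(t).
\]
Writing $O(\vartheta)$ for the rotation by the angle $\vartheta$, define
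\[
v_j(x)=O(y_2^j)\diag(\tilde\psi_j',\tilde\psi_j)(y_1^j),\qquad\sigma_j(x)=O(y_2^j)\diag(\tilde s_j,\tilde s_j')(y_1^j).
\]
Both fields are supported in $I_j\times\R$. The field $v_j$ is the gradient of $r_j\tilde\psi_j(y_1^j)(\cos y_2^j,\sin y_2^j)$, and a direct computation shows that the rows of $\sigma_j$ are divergence free.

Let $b_j=\partial_zE(v_j)-\sigma_j$ where $|y_1^j|>5$, and $b_j=0$ elsewhere. By Lemma~\ref{lem:layer}(c), $b_j$ vanishes for $|x_1-m_j|\le l_j$. So it is smooth, and by the exponential decay of the profiles it tends to zero with all its derivatives as $r_j\to0$. We fix $r_j$ so small that
\[
\|b_j\|_{\CC^j(\R^2)}+\|v_j\|_{\LL^1(\Omega)}\le2^{-j},\qquad|\sigma_j|\le2c_0.
\]
Then $v=\sum v_j\in\LL^1(\Omega)$ is curl free, $\sigma=\sum\sigma_j$ is bounded and divergence free in $\R^2$, and $b=\sum b_j$ is smooth and bounded. Define
\[
F(x,z)=E(z)-b(x)\cdot z+\sum_jG^j\big(y_1^j,O(y_2^j)^Tz\big).
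\]
The $j$-th term of the sum vanishes for $|z|\le j/c_0$. The sum is thus locally finite, and $F\in\CC^\infty(\R^2\times\R^{2\times2})$. For each $x$ at most one term is nonzero. Hence $F$ has linear growth and $F(x,\cdot)-E$ is quasiconvex. Moreover,
\begin{equation}\label{eq:calib}
F(x,z)\ge F(x,v(x))+\sigma(x)\cdot(z-v(x))\quad\text{for all }x,z.
\end{equation}
If $|y_1^j|\le5$ for some $j$, this follows from \eqref{eq:support} and the convexity and rotation invariance of $E$. At all other points, $F(x,z)=E(z)-b(x)\cdot z$ is convex in $z$ and has gradient $\sigma(x)$ at $v(x)$.

A smooth variation has the form $D\phi$ with $\phi\in\CC_c^\infty(\R^2,\R^2)$. By \eqref{eq:calib}, it changes the energy of $v$ by at least $\int\sigma\cdot D\phi=0$. So $v$ is a local minimizer for $f=F$ by Lemma~\ref{lem:moll}. Finally, $v$ is continuous in $I_j\times\R$, and $|v|\ge j$ on the line $x_1=m_j$. Every neighbourhood of a point of $\mathcal C$ contains infinitely many $I_j$. Hence $v$ is essentially unbounded near each point of $\mathcal C\times(0,1)$.

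(b) The operator $\A(v,w)=(\curl v,\bar\partial w)$ has constant rank, since $\ker\A(\xi)=(\R^2\otimes\xi)\times\{0\}$. Identify $\mathbb C$ with $\R^2$, take $\chi\in\CC_c^\infty(B_3,[0,1])$ equal to $1$ on $B_2\supset\Omega$, and define
\[
f(z,w)=\chi(w)F(w,z)+(1-\chi(w))E(z,w),\qquad E(z,w)=\sqrt{1+|z|^2+|w|^2}-1.
\]
This integrand is smooth, autonomous and of linear growth. For $|w|\le3$, comparing the radial and tangential eigenvalues of the Hessians shows that $E(z)-\frac1{10}E(z,w)$ is convex in $z$. Hence $f(\cdot,w)-\frac1{10}E(\cdot,w)$ is quasiconvex for every $w$. The second component of a periodic $\A$-free field is constant, so $f-\frac1{10}E$ is $\A$-quasiconvex.

The field $x\mapsto(v(x),x_1+\mathrm ix_2)$ is $\A$-free, and the second component of any variation vanishes. Since $f(z,x_1+\mathrm ix_2)=F(x,z)$ in $\Omega$, this field is a local minimizer by part (a) and Lemma~\ref{lem:moll}. \qed

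\end{document}
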